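\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\K{\mathbb{K}}
\def\L{\mathbb{L}}
\def\Mat{\mathrm{M}}
\def\GL{\mathrm{GL}}
\def\card{\#\,}
\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calX{\mathcal{X}}
\def\calZ{\mathcal{Z}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{When does a large space of matrices yield every commutator?}
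\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a linear subspace of $\Mat_n(\K)$ with codimension less than $n-1$.
The commutators of elements of $V$ are known to span the space of trace zero matrices.
De Seguins Pazzis asked whether every trace zero matrix is a single such commutator, and he proved it for hyperplanes over fields with more than three elements.
We give a positive answer, in any characteristic, whenever $\K$ is infinite or has at least $n(n+3)$ elements.
The bound on the codimension is optimal.
Over the remaining finite fields, we show that a sum of $O(\log n)$ commutators of elements of $V$ suffices.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field and $n \geq 2$ is an integer.
We write $\Mat_{n,p}(\K)$ for the space of $n$ by $p$ matrices, $\Mat_n(\K)$ for the algebra of square matrices, $E_{i,j}$ for the matrix units and $\mathfrak{sl}_n(\K)$ for the space of trace zero matrices, and we set $[A,B]:=AB-BA$.
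If $V$ is a linear subspace of $\Mat_n(\K)$, then $V^\bot$ is its orthogonal for the non-degenerate form $(A,B) \mapsto \tr(AB)$, so that $\dim V^\bot=\codim V$ and $V^{\bot\bot}=V$.
The space $\K^n$ carries its canonical basis $(e_1,\dots,e_n)$ and the form $x \cdot y:=\sum_i x_iy_i$.

An inequality such as $\card \K \geq m$ is understood to hold when $\K$ is infinite.
We will freely use the fact that a non-zero polynomial over $\K$, in any number of variables and with total degree less than $\card \K$, takes a non-zero value at some point with coordinates in $\K$.

\vskip 3mm
Every trace zero matrix is a commutator. This is due to Shoda \cite{Shoda} in characteristic zero, and to Albert and Muckenhoupt \cite{AM} over an arbitrary field.
We are concerned with the linear constraints that may be imposed on the two factors.
For $n \geq 3$, both may be required to have trace zero (Thompson \cite{Thompson}; see Stasinski \cite{Stasinski} for principal ideal rings).

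\begin{Not}
For a linear subspace $V$ of $\Mat_n(\K)$, we put
$$V^{[2]}:=\bigl\{[A,B] \mid (A,B) \in V^2\bigr\}.$$
\end{Not}

In his study of products in large spaces of matrices, de Seguins Pazzis showed that $V^{[2]}$ \emph{spans} $\mathfrak{sl}_n(\K)$ as soon as $\codim V<n-1$ (Proposition 4 of \cite{dSPprod}).
In the later article \cite{dSPcomm}, he asked whether $V^{[2]}$ actually \emph{equals} $\mathfrak{sl}_n(\K)$ under that assumption, and he proved that it does when $V$ is a hyperplane, $n>2$ and $\card \K>3$.
We know of no earlier result for arbitrary subspaces of codimension $2$ or more.
Our theorem covers the full range of codimensions:

\begin{theo}\label{main}
Assume that $\card \K \geq n(n+3)$, and let $V$ be a linear subspace of $\Mat_n(\K)$ with $\codim V<n-1$. \\
Then every trace zero matrix is the commutator of two matrices of $V$, i.e.\ $V^{[2]}=\mathfrak{sl}_n(\K)$.
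\end{theo}

\noindent The bound $n-1$ cannot be improved. Indeed, the algebra
$$\calP:=\biggl\{\begin{bmatrix} \alpha & R \\ 0 & N \end{bmatrix} \mid \alpha \in \K,\; R \in \Mat_{1,n-1}(\K),\; N \in \Mat_{n-1}(\K)\biggr\}$$
has codimension $n-1$, and $E_{2,1}$ is not a commutator of two of its elements.

\vskip 2mm
For each $n$, Theorem \ref{main} leaves out finitely many fields. For those, we only obtain the following:

\begin{cor}\label{small}
Assume that $\K$ has $q$ elements, and let $d$ be an integer such that $q^d \geq n(n+3)$.
Let $V$ be a linear subspace of $\Mat_n(\K)$ with $\codim V<n-1$. \\
Then every trace zero matrix is a sum of $d$ matrices of $V^{[2]}$.
\end{cor}

\noindent We do not know whether one commutator always suffices when $\card \K<n(n+3)$.
In particular, the hyperplane theorem of \cite{dSPcomm} is not superseded over such fields.

\vskip 3mm
Our strategy comes from \cite{dSPprod}: one factor is frozen, the equation for the other one becomes linear, and any obstruction to solving it inside $V$ is carried by a matrix of the small space $V^\bot$.
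Following the classical proof of Shoda's theorem, we will mostly freeze a diagonal factor, in a basis in which the target matrix has zero diagonal.
The new point is that \emph{all the obstructions vanish if this basis is chosen so as to maximize a certain sum of ranks attached to $V^\bot$}.
To see this, we perturb the basis two vectors at a time, as in Jacobi's method.
The idea of perturbing a configuration of maximal rank goes back to Flanders \cite{Flanders}.

For $n=2$, one has $V=\Mat_2(\K)$ and the result is in \cite{AM}, so we assume $n \geq 3$ from now on, unless stated otherwise.
Since $(P^{-1}VP)^{[2]}=P^{-1}V^{[2]}P$ and $(P^{-1}VP)^\bot=P^{-1}V^\bot P$ for all $P \in \GL_n(\K)$, we may always conjugate the target matrix and $V$ simultaneously.
The zero matrix obviously lies in $V^{[2]}$.
Matrices of rank $1$ are handled in Section \ref{rankone}, non-scalar matrices of higher rank in Section \ref{general}, and non-zero scalar matrices in Section \ref{scalar}.
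These three sections may be read in any order, and together they prove Theorem \ref{main}.
Corollary \ref{small} is derived in Section \ref{smallsection}.

\section{Matrices of rank $1$}\label{rankone}

No assumption on the field is needed here.
The proof adapts a counting argument from Section 3.2 of \cite{dSPprod}.

\begin{prop}
Let $V$ be a linear subspace of $\Mat_n(\K)$ with $\codim V<n-1$, and let $M \in \mathfrak{sl}_n(\K)$ have rank $1$. Then $M \in V^{[2]}$.
\end{prop}

\begin{proof}
For $R \in \Mat_{1,n-1}(\K)$, set $\widehat{R}:=\begin{bmatrix} 0 & R \\ 0 & 0 \end{bmatrix}$, and let $\calR \subset \calP$ be the space of all those matrices.
After a conjugation, $M=\widehat{L}$ for some row $L$.
The linear map
$$\pi : \begin{bmatrix} \alpha & * \\ 0 & N \end{bmatrix} \in \calP \longmapsto \alpha I_{n-1}-N \in \Mat_{n-1}(\K)$$
is onto, vanishes on $\calR$, and satisfies
$$[A,\widehat{R}]=\widehat{R\,\pi(A)} \quad \text{for all $A \in \calP$ and $R \in \Mat_{1,n-1}(\K)$.}$$
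Set $U:=V \cap \calP$ and $h:=\dim(V \cap \calR)$. Note that $h \geq (n-1)-\codim V>0$.
As $U$ has codimension at most $n-2$ in $\calP$, the codimension of $U+\calR$ in $\calP$ is at most $(n-2)-(n-1-h)=h-1$.
Therefore
$$\dim \pi(U)^\bot \leq h-1.$$
Choose a basis $(\widehat{R_1},\dots,\widehat{R_h})$ of $V \cap \calR$, and suppose that $R_k\,\pi(U) \neq \Mat_{1,n-1}(\K)$ for every $k$.
Then there are non-zero columns $C_k$ such that $R_k\,\pi(U)\,C_k=\{0\}$, i.e.\ $C_kR_k \in \pi(U)^\bot$.
Since the rows $R_k$ are linearly independent, so are the $h$ matrices $C_kR_k$, which contradicts the above inequality.
Hence $L=R_k\,\pi(A)$ for some $k$ and some $A \in U$, and $M=[A,\widehat{R_k}]$.
\end{proof}

\section{Non-scalar matrices of rank at least $2$}\label{general}

Throughout this section, we assume that $\card \K \geq n(n+3)$.

\subsection{A favourable position}

\begin{Not}
The diagonal of $N \in \Mat_n(\K)$ is written $\delta(N):=(N_{1,1},\dots,N_{n,n}) \in \K^n$.
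We call $N$ \emph{hollow} if $\delta(N)=0$, and \emph{saturated} if it is hollow and all its off-diagonal entries are non-zero.
\end{Not}

\begin{Def}
Let $M \in \Mat_n(\K)$ and let $W$ be a linear subspace of $\Mat_n(\K)$.
The pair $(M,W)$ is \emph{favourable} when:
\begin{enumerate}[(i)]
\item $M$ is hollow;
\item $\delta(W)$ contains none of the vectors $e_i-e_j$ with $i \neq j$;
\item $M_{j,i}N_{i,j}=M_{i,j}N_{j,i}$ for every hollow $N \in W$ and all $i \neq j$.
\end{enumerate}
\end{Def}

\noindent Condition (ii) provides the first factor, and condition (iii) the second one:

\begin{prop}\label{criterion}
Let $V$ be a linear subspace of $\Mat_n(\K)$, and assume that $(M,V^\bot)$ is favourable.
Then $M=[A,B]$ for some $(A,B) \in V^2$ in which $A$ is diagonal with distinct diagonal entries.
\end{prop}

\begin{proof}
Set $W:=V^\bot$.
By (ii), none of the $\binom{n}{2}$ linear forms $x \mapsto x_i-x_j$, with $i<j$, vanishes on the whole orthogonal of $\delta(W)$ in $\K^n$.
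As $\card \K>\binom{n}{2}$, this orthogonal contains a vector $x$ with distinct entries.
Set $A:=\Diag(x)$. Then $\tr(NA)=\delta(N) \cdot x=0$ for all $N \in W$, hence $A \in V$.

Let $B_0$ be the hollow matrix with off-diagonal entries $M_{i,j}/(x_i-x_j)$.
By (i), we have $[A,B_0]=M$. If $N \in W$ is hollow, then (iii) gives
$$\tr(NB_0)=\sum_{i<j}\frac{M_{i,j}N_{j,i}-M_{j,i}N_{i,j}}{x_i-x_j}=0.$$
Thus the linear form $N \in W \mapsto \tr(NB_0)$ factors through $\delta$: there is $y \in \K^n$ such that $\tr(NB_0)=\delta(N) \cdot y$ for all $N \in W$.
The matrix $B:=B_0-\Diag(y)$ then lies in $V$, and $[A,B]=M$.
\end{proof}

\noindent For the matrices considered in this section, Theorem \ref{main} therefore follows from the next result, applied to $W=V^\bot$.

\begin{prop}\label{reach}
Let $M \in \mathfrak{sl}_n(\K)$ be non-scalar with $\rk M \geq 2$, and let $W$ be a linear subspace of $\Mat_n(\K)$ with $\dim W<n-1$. \\
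Then $(P^{-1}MP,P^{-1}WP)$ is favourable for some $P \in \GL_n(\K)$.
\end{prop}

\noindent Its proof occupies the rest of the section.

\subsection{Moving two basis vectors}\label{moves}

Fix a hollow matrix $M$ and two distinct indices $i$ and $j$. Set
$$a:=M_{i,j}, \qquad b:=M_{j,i}, \qquad P_t:=I_n+t\,(aE_{i,j}+bE_{j,i}) \quad \text{for $t \in \K$.}$$
The determinant of $P_t$ is $\Delta(t):=1-ab\,t^2$.
We call $t$ \emph{admissible} if $\Delta(t) \neq 0$, which excludes at most two values.
For such a $t$, we write $N^{(t)}:=P_t^{-1}NP_t$ for a matrix $N$, and $W^{(t)}:=P_t^{-1}WP_t$ for a subspace $W$.

The point of this conjugation is that it keeps $M$ hollow, while it moves all the other diagonals in one and the same direction:

\begin{lemme}\label{formulas}
Let $t$ be admissible.
\begin{enumerate}[(a)]
\item For every $N \in \Mat_n(\K)$,
$$\delta(N^{(t)})=\delta(N)+\frac{t\,(bN_{i,j}-aN_{j,i})+ab\,t^2\,(N_{i,i}-N_{j,j})}{\Delta(t)}\,(e_i-e_j).$$
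\item The entries of $M^{(t)}$ are those of $M$, with the following exceptions, where $k \notin \{i,j\}$:
\begin{align*}
M^{(t)}_{k,i} & =M_{k,i}+tb\,M_{k,j}, & \Delta(t)\,M^{(t)}_{i,k} & =M_{i,k}-ta\,M_{j,k}, \\
M^{(t)}_{k,j} & =M_{k,j}+ta\,M_{k,i}, & \Delta(t)\,M^{(t)}_{j,k} & =M_{j,k}-tb\,M_{i,k}.
\end{align*}
In particular $M^{(t)}$ is hollow and, save for at most $4(n-2)$ values of $t$, it has a non-zero entry wherever $M$ has one.
\end{enumerate}
\end{lemme}

\begin{proof}
The matrices $P_t$ and $P_t^{-1}$ differ from $I_n$ only in the block indexed by $(i,j)$, where they are respectively equal to
$$\begin{bmatrix} 1 & ta \\ tb & 1 \end{bmatrix} \quad \text{and} \quad \frac{1}{\Delta(t)}\begin{bmatrix} 1 & -ta \\ -tb & 1 \end{bmatrix}.$$
Hence $\Delta(t)\,N^{(t)}_{i,i}=N_{i,i}+tb\,N_{i,j}-ta\,N_{j,i}-ab\,t^2N_{j,j}$.
The sum $N_{i,i}+N_{j,j}$ and the other diagonal entries are unchanged, which proves (a).
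The above blocks commute with the corresponding block $\begin{bmatrix} 0 & a \\ b & 0 \end{bmatrix}$ of $M$, which is therefore unchanged.
The formulas in (b) are then read off the product.
Finally, each of their $4(n-2)$ right-hand sides is affine in $t$, so it has at most one zero if its constant term is non-zero.
\end{proof}

\noindent When $ab \neq 0$, setting formally $t=\infty$ in (a) exchanges $N_{i,i}$ and $N_{j,j}$.
The next lemma compares a general value of $t$ with both $t=0$ and $t=\infty$.

\begin{lemme}\label{ranks}
Assume that $ab \neq 0$, and let $\tau$ be the automorphism of $\K^n$ that exchanges the $i$-th and $j$-th coordinates.
Let $W$ and $Z$ be linear subspaces of $\Mat_n(\K)$ and $\K^n$, respectively.
Then, for all admissible $t$ but at most two,
$$\dim\bigl(\delta(W^{(t)})+Z\bigr) \geq \max\Bigl(\dim\bigl(\delta(W)+Z\bigr),\,\dim\bigl(\tau\delta(W)+Z\bigr)\Bigr).$$
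\end{lemme}

\begin{proof}
Choose bases $(N_1,\dots,N_c)$ of $W$ and $(z_1,\dots,z_s)$ of $Z$.
Let $X(t)$ be the matrix with columns $\delta(N_1^{(t)}),\dots,\delta(N_c^{(t)}),z_1,\dots,z_s$,
and let $X(\infty)$ be the one with columns $\tau\delta(N_1),\dots,\tau\delta(N_c),z_1,\dots,z_s$.
The three dimensions in the statement are the ranks of $X(t)$, $X(0)$ and $X(\infty)$.
View $u:=e_i-e_j$ as a column. By Lemma \ref{formulas}, there are rows $Y_1$ and $Y_2$, independent of $t$, such that
$$X(t)=X(0)+u\,\frac{t\,Y_1+ab\,t^2\,Y_2}{\Delta(t)} \quad \text{and} \quad X(\infty)=X(0)-u\,Y_2.$$
Let $r$ be the larger of the ranks of $X(0)$ and $X(\infty)$. We may assume $r>0$.
Choose an $r$ by $r$ minor $m$ that is non-zero at $X(0)$ or at $X(\infty)$.
By multilinearity in the columns, $m(X(0)+uY)=m(X(0))+\ell(Y)$ for some linear form $\ell$ in the row $Y$.
It follows that
$$\Delta(t)\,m(X(t))=m(X(0))+\ell(Y_1)\,t-ab\,m(X(\infty))\,t^2.$$
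The right-hand side is a non-zero polynomial of degree at most $2$, and $\rk X(t) \geq r$ outside of its roots.
\end{proof}

\subsection{Filling the off-diagonal entries}

In order to apply Lemma \ref{ranks} to every pair of indices, we need $M$ to be saturated.
The following lemma refines the classical reduction to a zero diagonal (see Fillmore \cite{Fillmore}).

\begin{lemme}\label{saturate}
Let $n \geq 2$, and assume only that $\card \K \geq 4n$.
Then every non-scalar $M \in \mathfrak{sl}_n(\K)$ with $\rk M \geq 2$ is similar to a saturated matrix.
\end{lemme}

\begin{proof}
We use induction on $n$.
If $n=2$, then $M$ is similar to $\begin{bmatrix} 0 & -\det M \\ 1 & 0 \end{bmatrix}$, which is saturated.
Assume now that $n \geq 3$.
\begin{itemize}
\item \emph{Choosing the first two basis vectors.} \\
There is a vector $x$ such that $\Vect(x,Mx)$ is a plane that does not include $\im M$.
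If $M$ is non-singular, any non-zero vector that is not an eigenvector will do.
Otherwise, take $x$ outside of the two proper subspaces $\Ker M$ and $\im M$.
Then $x$ is not an eigenvector, and the inclusion $\im M \subset \Vect(x,Mx)$ would be an equality since $\rk M \geq 2$, contradicting $x \notin \im M$.

Extending $(x,Mx)$ to a basis, we may assume that
$$M=\begin{bmatrix} 0 & L \\ C & N \end{bmatrix} \quad \text{with $C=\begin{bmatrix} 1 & 0 & \cdots & 0 \end{bmatrix}^T$ and $N \in \mathfrak{sl}_{n-1}(\K)$,}$$
and that some row $R$ of $N$, other than the first one, is non-zero.

\item \emph{Adjusting the lower-right block.} \\
For every row $Y \in \Mat_{1,n-1}(\K)$ with first entry $0$, we have
$$\begin{bmatrix} 1 & Y \\ 0 & I_{n-1} \end{bmatrix} M \begin{bmatrix} 1 & Y \\ 0 & I_{n-1} \end{bmatrix}^{-1}
=\begin{bmatrix} 0 & L+YN \\ C & N-CY \end{bmatrix}.$$
Only the first row of $N$ is modified, and it ranges over the affine space $F$ of all rows with first entry $N_{1,1}$.
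We claim that $F \not\subset \K R$.
Otherwise, as $\dim F=n-2$, we would have $n=3$ and $F=\K R$, hence $N_{1,1}=N_{2,1}=0$; then $\tr N=0$ would give $R=0$.

Consequently, each of the following is a non-zero affine function of $Y$: some $2$ by $2$ minor formed from $R$ and the first row of $N-CY$; some entry of $L+YN$ (because $R \neq 0$); the $(1,2)$ entry of $N-CY$.
Choose $Y$ at which none of the three vanishes.
This reduces the situation to the one where $L \neq 0$, $C \neq 0$, and $N$ is non-scalar with trace zero and rank at least $2$.

\item \emph{Filling the first row and the first column.} \\
By induction, $M$ is now similar to a matrix $\begin{bmatrix} 0 & L \\ C & N \end{bmatrix}$ in which $L \neq 0$, $C \neq 0$ and $N$ is saturated.
Replace $M$ with such a matrix that has as many non-zero entries as possible.
If $C$ has a zero entry, choose $i,j \geq 2$ with $M_{i,1}=0$ and $M_{j,1} \neq 0$, and apply Lemma \ref{formulas} to this pair.
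As $\card \K>4(n-2)+3$, there is an admissible $t \neq 0$ for which no non-zero entry is lost, whereas
$\Delta(t)\,M^{(t)}_{i,1}=-t\,M_{i,j}M_{j,1} \neq 0$.
This contradicts the maximality.
Likewise, if $M_{1,i}=0$ and $M_{1,j} \neq 0$ for some $i,j \geq 2$, then $M^{(t)}_{1,i}=t\,M_{j,i}M_{1,j} \neq 0$ gives a contradiction.
Hence $M$ is saturated. \qedhere
\end{itemize}
\end{proof}

\subsection{An extremal position is favourable}

\begin{proof}[Proof of Proposition \ref{reach}]
Let $\calZ$ consist of the subspace $\{0\}$ of $\K^n$ and of the $\binom{n}{2}$ lines $\K(e_k-e_l)$ with $k<l$.
For a linear subspace $W'$ of $\Mat_n(\K)$, set
$$\Phi(W'):=\sum_{Z \in \calZ} \dim\bigl(\delta(W')+Z\bigr).$$
By Lemma \ref{saturate}, some conjugate of the pair $(M,W)$ has a saturated first component.
Since $\Phi$ takes finitely many values, we may assume:
\begin{center}
$M$ is saturated, and $\Phi(P^{-1}WP) \leq \Phi(W)$ whenever $P^{-1}MP$ is saturated.
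\end{center}
We will show that $(M,W)$ is favourable. Condition (i) is clear. Set $F:=\delta(W)$.

Let $i \neq j$, and use the notation of Section \ref{moves} for this pair of indices.
We choose an admissible $t \neq 0$ such that $M^{(t)}$ is saturated and the inequality of Lemma \ref{ranks} holds for every $Z \in \calZ$.
This is possible because the number of values to be avoided is at most
$$3+4(n-2)+2\Bigl(1+\tbinom{n}{2}\Bigr)=n(n+3)-3.$$
Each term of $\Phi(W^{(t)})$ is at least the corresponding term of $\Phi(W)$, while $\Phi(W^{(t)}) \leq \Phi(W)$.
Hence the corresponding terms are all equal, and Lemma \ref{ranks} yields
\begin{equation}\label{extremal}
\forall Z \in \calZ, \quad \dim(\tau F+Z) \leq \dim\bigl(\delta(W^{(t)})+Z\bigr)=\dim(F+Z).
\end{equation}
\begin{itemize}
\item \emph{Condition (ii).} \\
Assume that $e_k-e_l \in F$ for some $k \neq l$.
Taking $Z=\K(e_k-e_l)$ in \eqref{extremal}, we find $\dim(\tau F+Z) \leq \dim F=\dim \tau F$.
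Thus $e_k-e_l \in \tau F$, that is $\tau(e_k-e_l) \in F$.
As $i$ and $j$ are arbitrary, the set of those vectors $e_k-e_l$ that lie in $F$ is stable under all permutations of the coordinates.
If it were non-empty, then $F$ would contain all the vectors $e_k-e_l$, and we would have $n-1 \leq \dim F \leq \dim W$.
This is excluded by our assumption on $W$.

\item \emph{Condition (iii).} \\
Let $N \in W$ be hollow, and assume that $M_{j,i}N_{i,j} \neq M_{i,j}N_{j,i}$.
By Lemma \ref{formulas}(a), $\delta(N^{(t)})$ is a non-zero multiple of $e_i-e_j$.
Hence, by the same formula,
$$\delta(W^{(t)})=\delta(W^{(t)})+\K(e_i-e_j)=F+\K(e_i-e_j).$$
By (ii), this space has dimension $\dim F+1$, which contradicts \eqref{extremal} for $Z=\{0\}$. \qedhere
\end{itemize}
\end{proof}

\section{Scalar matrices}\label{scalar}

We still assume that $\card \K \geq n(n+3)$.
Here $M=\lambda I_n$ with $\lambda \neq 0$ and $\tr M=0$, so the characteristic of $\K$ divides $n$.
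No conjugate of $M$ is hollow, and we will freeze a nilpotent factor instead of a diagonal one.
Set $J:=\sum_{i=1}^{n-1}E_{i,i+1}$, and call a matrix \emph{regular nilpotent} if it is similar to $J$.

\subsection{Reduction to a transversality statement}

\begin{prop}\label{transverse}
Let $W$ be a linear subspace of $\Mat_n(\K)$ such that $\dim W<n-1$ and $I_n \notin W$.
Then there is a regular nilpotent $N \in \Mat_n(\K)$ for which the map
$$\theta_N : X \longmapsto \bigl(\tr(XN^k)\bigr)_{2 \leq k \leq n-1}$$
is one-to-one on $W$.
\end{prop}

\noindent Let us first see why this gives $\lambda I_n \in V^{[2]}$ when $\codim V<n-1$.
Choose a complement $W$ of $V^\bot \cap \K I_n$ in $V^\bot$, take $N$ as in Proposition \ref{transverse}, and set $S:=\Vect(N^2,\dots,N^{n-1})$.
Then $W \cap S^\bot=\{0\}$, i.e.
$$W^\bot+S=\Mat_n(\K).$$
In particular, $W^\bot$ contains a matrix $A \in N+S$.
This matrix is nilpotent with $A^{n-1}=N^{n-1} \neq 0$, so it is similar to $J$. Since
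$$\Bigl[J,\sum_{i=1}^{n-1} i\,E_{i+1,i}\Bigr]=\Diag(1,\dots,1,1-n)=I_n,$$
we have $[A,B_0]=\lambda I_n$ for some $B_0 \in \Mat_n(\K)$.
Next, $W^\bot$ contains a matrix $B \in B_0+S$, and $[A,B]=\lambda I_n$ because $A$ commutes with the elements of $S$.
Finally,
$$\lambda \tr A=\tr\bigl(A[A,B]\bigr)=0 \quad \text{and} \quad \lambda \tr B=\tr\bigl(B[A,B]\bigr)=0.$$
Hence $A$ and $B$ are orthogonal to $W+\K I_n$, which includes $V^\bot$, so they both lie in $V$.

\subsection{Degenerating to a staircase}

We will use Borel's fixed point theorem (Theorem 10.4 of \cite{Borel}): over an algebraically closed field, a connected solvable linear algebraic group acting on a non-empty complete variety has a fixed point.
Its use for linear spaces of matrices is borrowed from Draisma, Kraft and Kuttler \cite{DKK}.

\begin{proof}[Proof of Proposition \ref{transverse}]
Set $c:=\dim W$. We may assume that $1 \leq c \leq n-2$.
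Let $\L$ be an algebraic closure of $\K$.
For regular nilpotent $N \in \Mat_n(\L)$, the map $\theta_N$ vanishes at $I_n$, so it is defined on $\Mat_n(\L)/\L I_n$.
Let $\calX$ be the set of all $c$-dimensional subspaces of this quotient on which none of these maps is one-to-one.
It is a closed subset of a Grassmannian, and it is stable under conjugation.
We first prove that $\calX$ is empty.

Assume the contrary. By Borel's theorem, $\calX$ has an element $U/\L I_n$ such that $U$ is stable under conjugation by the non-singular upper-triangular matrices.
\begin{itemize}
\item \emph{The shape of $U$.} \\
Conjugating by diagonal matrices, we see that $U$ is spanned by diagonal matrices and by off-diagonal matrix units. It contains at most $c \leq n-2$ of the latter.
Conjugating by $I_n+sE_{k,l}$ and taking the coefficient of $s$, we also find that $[E_{k,l},U] \subset U$ whenever $k<l$.

If $U$ contained a non-scalar diagonal matrix $D$, then it would contain $E_{k,l}$ for all $k<l$ such that $D_{k,k} \neq D_{l,l}$, and there are at least $n-1$ such pairs.
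Hence the diagonal matrices of $U$ are scalar.
It follows that $U$ contains no $E_{l,k}$ with $k<l$, since $[E_{k,l},E_{l,k}]=E_{k,k}-E_{l,l}$ is non-scalar (recall that $n \geq 3$).
Moreover, if $E_{i,j} \in U$ and $k<i<j$, then $E_{k,j}=[E_{k,i},E_{i,j}] \in U$; likewise $E_{i,l} \in U$ for all $l>j$.

Thus there are integers $m_1 \geq \cdots \geq m_p \geq 1$, with sum $c$, such that a basis of $U/\L I_n$ is given by the matrices
$$E_{i,n+1-j} \quad \text{with $1 \leq i \leq p$ and $1 \leq j \leq m_i$.}$$

\item \emph{A regular nilpotent matrix adapted to $U$.} \\
For $i \in \lcro 1,p \rcro$, set $s_i:=m_{i+1}+\cdots+m_p$, so that $s_p=0$.
These integers are distinct and less than $n-m_1$, and we have $p+m_1 \leq c+1<n$.
Hence there is a bijection $\sigma : \lcro 1,n \rcro \rightarrow \lcro 0,n-1 \rcro$ such that
$$\sigma(i)=s_i \;\text{ for $1 \leq i \leq p$}, \qquad \sigma(n+1-j)=n-j \;\text{ for $1 \leq j \leq m_1$.}$$
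Let $N$ represent the multiplication by $x$ on $\L[x]/(x^n)$ in the basis $(x^{\sigma(1)},\dots,x^{\sigma(n)})$. It is regular nilpotent.
For $1 \leq i \leq p$ and $1 \leq j \leq m_i$,
$$\tr(E_{i,n+1-j}N^k)=\begin{cases} 1 & \text{if $k=n-(s_i+j)$,} \\ 0 & \text{otherwise.} \end{cases}$$
As $(i,j)$ varies, $s_i+j$ takes each value in $\lcro 1,c \rcro$ exactly once, so the corresponding exponents $k$ are distinct and lie in $\lcro 2,n-1 \rcro$.
Hence $\theta_N$ is one-to-one on $U/\L I_n$, which is a contradiction.
\end{itemize}

It remains to return to $\K$. Let $(X_1,\dots,X_c)$ be a basis of $W$, and write $\widetilde{P}$ for the adjugate of a matrix $P$.
The classes of $X_1,\dots,X_c$ in $\Mat_n(\L)/\L I_n$ are linearly independent.
Since $\calX$ is empty, some $c$ by $c$ minor of the matrix
$$\bigl(\tr(X_l\,PJ^k\widetilde{P})\bigr)_{1 \leq l \leq c,\; 2 \leq k \leq n-1}$$
is a non-zero polynomial in the entries of $P$.
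Its product with $\det P$ has coefficients in $\K$ and degree at most $(c+1)n<\card \K$, so it is non-zero at some $P \in \Mat_n(\K)$.
Then $N:=PJP^{-1}$ has the required property.
\end{proof}

\noindent All three cases are now settled, and Theorem \ref{main} is proved.

\begin{Rem}
Adding scalar matrices to $A$ and $B$ does not change $[A,B]$, so $V^{[2]}=(V+\K I_n)^{[2]}$.
Theorem \ref{main} therefore also holds for the subspaces of codimension $n-1$ that do not contain $I_n$.
\end{Rem}

\section{Small finite fields}\label{smallsection}

\begin{proof}[Proof of Corollary \ref{small}]
Let $\L$ be an extension of degree $d$ of $\K$, with basis $(\omega_1,\dots,\omega_d)$, and let $M \in \mathfrak{sl}_n(\K)$.
The $\L$-span $V_\L$ of $V$ has codimension less than $n-1$ in $\Mat_n(\L)$.
By Theorem \ref{main}, $M=[A,B]$ for some $A$ and $B$ in $V_\L$.
Write $A=\sum_k \omega_kA_k$ with $A_k \in V$, and choose a $\K$-linear form $\varphi : \L \rightarrow \K$ such that $\varphi(1)=1$.
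Applying $\varphi$ entrywise, we obtain
$$M=\sum_{k=1}^d \bigl[A_k,\varphi(\omega_kB)\bigr],$$
and each matrix $\varphi(\omega_kB)$ belongs to $V$.
\end{proof}

\end{document}
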